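\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\begin{document}

\textbf{\Large Global Fermi coordinates and event horizons in cosmologies without symmetry}

\medskip
{\small In flat and open Robertson-Walker spacetimes, the Fermi chart of a comoving observer is known to be global if the expansion is non inflationary, and to fill the region inside the event horizon if the Hubble parameter is nonincreasing. Both theorems are extended here to metrics $-dt^2+g_t$ with no symmetry. Homogeneity and isotropy are replaced by pointwise inequalities, one of which bounds the gradient of the expansion by the curvature of space. The constant in this bound is shown to be optimal. It follows that global Fermi charts survive inhomogeneous and anisotropic perturbations of the matter-dominated and radiation-dominated universes. Global charts are also obtained for recollapsing universes. Monotonicity of the Hubble rates is shown to suffice in diagonal Bianchi~I models, but not in inhomogeneous ones.}
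\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A freely falling observer $\gamma$ regards an event as simultaneous with $\gamma(\tau)$ if it lies on a geodesic leaving $\gamma(\tau)$ at right angles. These geodesics are collected in the \emph{Fermi map}
\begin{equation}\label{fermimap}
\Phi(\tau,v)=\exp_{\gamma(\tau)}v,\qquad v\perp\dot\gamma(\tau),
\end{equation}
whose full domain we denote by $\D$. The Fermi coordinates of $\Phi(\tau,v)$ are $\tau$ and the components of $v$ in a parallel orthonormal frame \cite{MM}. They always exist near $\gamma$. We call them \emph{global} if $\Phi$ is a diffeomorphism from $\D$ onto the spacetime.

Klein and Randles \cite{KR} proved that they are global for a comoving observer in a flat or open Robertson-Walker spacetime whose scale factor $a$ is increasing, unbounded and non inflationary, meaning $\ddot a\le0$. Bol\'os, Havens and Klein \cite{BHK} treated inflationary power laws. Klein \cite{K} then showed, for big bang models with $\dot a/a$ nonincreasing, that the maximal chart is the region inside the event horizon, that is, the chronological past $I^-(\gamma)$. Klein and Reschke \cite{KRe} used this chart to extend such spacetimes through the big bang. All of these results rest on explicit integration of the geodesic equations, and so on exact symmetry. They do not say whether the chart survives a small inhomogeneity.

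In this paper we consider metrics $g=-dt^2+g_t$, where $g_t$ is a family of complete Riemannian metrics on a simply connected manifold. The Hubble parameter becomes the tensor $H=\frac12g_t^{-1}\dot g_t$, and the non inflationary condition becomes $\dot H+H^2\le0$. We prove (Theorem \ref{global}) that Fermi coordinates are global for every comoving observer in a non inflationary universe, defined for all $t>0$, provided that
\begin{equation}\label{introB}
\sec(X,Y)+\big|2\langle(D_XH)X,Y\rangle-\langle(D_YH)X,X\rangle\big|\le0
\end{equation}
for orthonormal spatial vectors $X,Y$. Here $\sec$ and $D$ are the sectional curvature and the connection of $g_t$. For Robertson-Walker metrics, \eqref{introB} says only that $k\le0$, so the theorem of \cite{KR} is a special case. Theorem \ref{global} also permits a positive right side in \eqref{introB}, and thereby covers a neighborhood of each flat model with $a=t^\alpha$, $0<\alpha<1$.

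We next allow inflation. Under a condition that reduces to Klein's in the Robertson-Walker case, the chart is exactly $I^-(\gamma)$ (Theorem \ref{horizon}). For universes that recollapse it is global (Theorem \ref{recollapse}).

Two simpler statements suggest themselves, and both turn out to be false (Theorem \ref{sharp}). One is that nonpositive spatial curvature could replace \eqref{introB}. In fact the second term of \eqref{introB} cannot be multiplied by any constant less than $1$. The other is that $\dot H\le0$ could serve as the condition on the expansion. This fails in general, although we prove that it is true for diagonal Bianchi~I metrics (Theorem \ref{bianchi}).

The proofs use the saddle structure of the energy of curves, which Benci, Fortunato and Masiello \cite{BFM} exploited to prove geodesic connectedness. Splitting the index form along a timelike distribution is the idea behind the index theorem of Piccione and Tausk \cite{PT}. The passage from local to global follows the classical proof of the Cartan-Hadamard theorem; see \cite{CFH} for Lorentzian versions concerning causal geodesics, and \cite{FS} for warped products. Lemma \ref{fermat} is in the spirit of Uhlenbeck's work on Fermat's principle \cite{U}. Apart from standard facts about Jacobi fields, causality and covering maps \cite{ON}, everything we use is proved below.

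Sect.~2 states the hypotheses and gives the basic estimates for spacelike geodesics. Sect.~3 excludes focal points and treats the non inflationary case. Sect.~4 deals with event horizons and recollapse. Sect.~5 contains the applications and counterexamples, and Sect.~6 some concluding remarks.

\section{Definitions and spacelike geodesics}

By a \emph{cosmology} we mean a smooth spacetime
\[
\M=(0,t_+)\times\Sigma,\qquad g=-dt^2+g_t,\qquad 0<t_+\le\infty,
\]
where $\Sigma$ is connected and simply connected, of dimension $n\ge2$, and each $g_t$ is complete. A \emph{comoving observer} is a geodesic $\gamma(\tau)=(\tau,x_0)$. A \emph{slab} is a set $[t_1,t_2]\times\Sigma$ with $0<t_1\le t_2<t_+$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$, or $|\cdot|_t$, for the inner product and norm of $g_t$. An overdot denotes $\partial_t$. Inequalities between self-adjoint tensors are meant as quadratic forms.

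For spatial vector fields $X,Y$, the connection and curvature of $g$ satisfy
\begin{equation}\label{connection}
\nabla_X\partial_t=HX,\quad \nabla_XY=D_XY+\langle HX,Y\rangle\partial_t,\quad R(X,\partial_t)\partial_t=-(\dot H+H^2)X.
\end{equation}
For a unit spatial vector $Y$ put
\[
h(Y)=\langle HY,Y\rangle,\qquad K(Y)=\langle(\dot H+H^2)Y,Y\rangle+|HY|^2-h(Y)^2.
\]
These are the first and second derivatives of $t\mapsto|Y|_t$ with $Y\in T\Sigma$ held fixed. If $\Gamma$ denotes the Christoffel symbols of $g_t$, then $\dot\Gamma$ is a tensor, and for orthonormal $X,Y$ we put
\[
G(X,Y)=\langle\dot\Gamma(X,X),Y\rangle=2\langle(D_XH)X,Y\rangle-\langle(D_YH)X,X\rangle.
\]
Thus $G$ measures how fast the expansion bends the geodesics of space.

\begin{definition}
A cosmology is \emph{non inflationary} if $\dot H+H^2\le0$. It satisfies \emph{condition (A)} if there is a smooth function $c(t)$ such that, for all unit spatial $Y$,
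\begin{equation}\tag{A}
K(Y)\le c\,h(Y)\qquad\text{and}\qquad \dot c+c^2\le c\,h(Y).
\end{equation}
Given a smooth function $b(t)$, it satisfies \emph{condition (B$_b$)} if, for all orthonormal spatial $X,Y$,
\begin{equation}\tag{B$_b$}
\sec(X,Y)+|G(X,Y)|\le b\,h(Y)-\big(\dot b+2b\,h(X)+b^2\big)_+ .
\end{equation}
\end{definition}

Condition (B$_0$) is \eqref{introB}. Condition (A) with $c=0$ says that all comoving lengths are concave functions of time. For a Robertson-Walker metric, (A) with $c=\dot a/a$ says that $\dot a/a$ is nonincreasing.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Under (A), $H$ is bounded on each slab.
\item[(b)] If $t_+=\infty$, $H\ge0$ and (A) holds, then $c\ge0$.
\item[(c)] If $t_+=\infty$ and the cosmology is non inflationary, then $0\le H\le1/t$, and (A) holds with $c=1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi=\exp\int c\,dt$. For fixed $Y\ne0$, the first inequality in (A) says that $|Y|_t$ is a concave function of $\int\phi\,dt$. The logarithmic derivative of a positive concave function on an interval is at most the reciprocal of the distance to the endpoints, in absolute value. This bounds $h$, and hence $H$.

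(b) Wherever $c<0$ we have $\dot c\le-c^2$, which would force $c\to-\infty$ in finite time.

(c) Let $Y$ be a parallel unit spatial field along a comoving world line, and let $\eta=h(Y)$. Then $\dot\eta\le-|HY|^2\le-\eta^2$. As in (b), $\eta\ge0$. If $\eta(t)>0$, then $\eta>0$ and $(1/\eta)\dot{}\ge1$ on $(0,t]$, so $\eta(t)\le1/t$. It follows that $K(Y)\le|HY|^2\le h(Y)/t$. Finally $\dot c+c^2=0$ for $c=1/t$.
\end{proof}

Let $\sigma(s)=(t(s),x(s))$ be a geodesic, with primes denoting derivatives in $s$. For a spatial field $X$ along $\sigma$, write $D_sX=(dX^i/ds+\Gamma^i_{jk}x'^jX^k)\partial_i$, where $\Gamma$ is evaluated at $\sigma(s)$. Then
\begin{equation}\label{geodesic}
t''=-\langle Hx',x'\rangle,\qquad D_sx'=-2t'Hx',
\end{equation}
\begin{equation}\label{norm}
(|X|^2)'=2\langle D_sX,X\rangle+2t'\langle HX,X\rangle.
\end{equation}
A \emph{Fermi geodesic} is a unit speed geodesic with $\sigma(0)=\gamma(\tau)$ and $t'(0)=0$. Along it we define a function $\theta$, a unit spatial field $Y$ and a unit timelike field $T$ by
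\begin{equation}\label{frame}
\sigma'=-\sinh\theta\,\partial_t+\cosh\theta\,Y,\qquad T=\cosh\theta\,\partial_t-\sinh\theta\,Y.
\end{equation}
Writing $h=h(Y)$, we obtain from \eqref{geodesic}
\begin{equation}\label{theta}
t'=-\sinh\theta,\qquad\theta'=h\cosh\theta,\qquad\theta(0)=0.
\end{equation}
In particular, if $H\ge0$ then $\theta$ is nondecreasing and $t$ is nonincreasing. For $(\tau,v)\in\D$ we put $\rho=|v|$, so that $\Phi(\tau,v)$ is the endpoint of a Fermi geodesic segment of length $\rho$. The set $\D$ is open and connected.

\begin{lemma}\label{compact}
Suppose that $H$ is bounded on slabs. The points of $\D$ with $\rho\le\rho_0$ whose segments lie in a given slab form a compact set.
\end{lemma}

\begin{proof}
By \eqref{theta}, $(\log\cosh\theta)'=-ht'$. Given $s$, integrate from the last zero of $t'$ in $[0,s]$. Since $t$ is monotone from there on, $\log\cosh\theta(s)\le(t_2-t_1)\sup|H|$. The metrics $g_t$, $t_1\le t\le t_2$, are complete and uniformly equivalent. Hence the tangent vectors of all these segments lie in one compact subset of $T\M$. By continuous dependence on initial data, a limit of such segments is again such a segment.
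\end{proof}

\section{Fermi coordinates}

In this section we show that $\Phi$ has no critical points, and then that it is a covering map in the non inflationary case. The tool is the index form of a geodesic $\sigma:[0,\rho]\to\M$,
\[
I(Z_1,Z_2)=\int_0^\rho\big(g(Z_1',Z_2')-g(R(Z_1,\sigma')\sigma',Z_2)\big)\,ds .
\]
It is indefinite, but our two conditions give it opposite signs on complementary spaces of fields.

\begin{lemma}\label{spatial}
Let $\sigma$ be a spacelike or null geodesic, and let $X$ be a spatial field orthogonal to $x'$ and vanishing at both ends. Then
\begin{equation}\label{Ispatial}
I(X,X)=\int_0^\rho\Big(|D_sX|^2-\sec(X,x')|X|^2|x'|^2-t'\langle\dot\Gamma(X,X),x'\rangle\Big)ds.
\end{equation}
If (B$_b$) holds, then $I(X,X)\ge\int_0^\rho|D_sX-bt'X|^2ds$.
\end{lemma}

\begin{proof}
Keep $t(s)$ fixed, and let $\epsilon\mapsto x(s,\epsilon)$ be the $g_{t(s)}$-geodesic with initial velocity $X(s)$. Then $I(X,X)$ is the second $\epsilon$-derivative of $\frac12\int|\partial_sx|^2_{t(s)}ds$ at $\epsilon=0$. Fix $s_0$, and let $D^0$ be the connection of $g_{t(s_0)}$. The Riemannian calculation gives, for the second derivative of $\frac12|\partial_sx|^2$ at $s_0$,
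\[
|D_sX|^2-\sec(X,x')|X|^2|x'|^2+\langle D^0_sD^0_\epsilon\partial_\epsilon x,x'\rangle .
\]
At $\epsilon=0$ we have $D^0_\epsilon\partial_\epsilon x=(\Gamma_{t(s_0)}-\Gamma_{t(s)})(X,X)$. This vanishes at $s_0$ and has derivative $-t'\dot\Gamma(X,X)$ there, which proves \eqref{Ispatial}.

Let $Y=x'/|x'|$, and let $\hat X=X/|X|$ where $X\neq0$. Since $|t'|\le|x'|$, the last two terms in \eqref{Ispatial} add up to at least $-(\sec+|G|)(\hat X,Y)|X|^2|x'|^2$. Integration by parts, using \eqref{geodesic} and \eqref{norm}, gives
\[
\int|D_sX|^2=\int|D_sX-bt'X|^2+\int\Big(b\,h(Y)|x'|^2-\big(\dot b+2b\,h(\hat X)+b^2\big)t'^2\Big)|X|^2 .
\]
The inequality now follows from $t'^2\le|x'|^2$ and (B$_b$).
\end{proof}

\begin{lemma}\label{timelike}
Assume (A). Along a Fermi geodesic, every smooth function $y$ satisfies
\[
I(yT,yT)\le\big(c\,y^2\sinh\theta\big)\big|_{s=\rho}-\int_0^\rho(y'-ct'y)^2ds .
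\]
\end{lemma}

\begin{proof}
The field $T'$ is orthogonal to $T$ and $\sigma'$. Differentiate $\partial_t=\cosh\theta\,T+\sinh\theta\,\sigma'$ along $\sigma$, and project orthogonally to $T$ and $\sigma'$. By \eqref{connection}, the result is $T'=HY-hY$. Also $T\wedge\sigma'=\partial_t\wedge Y$, so $g(R(T,\sigma')\sigma',T)=-\langle(\dot H+H^2)Y,Y\rangle$. Therefore
\[
I(yT,yT)=-\int_0^\rho\big(y'^2-K(Y)y^2\big)ds .
\]
The function $z=ct'$ vanishes at $s=0$, and by \eqref{theta} and (A),
\[
z'+z^2+K(Y)=(\dot c+c^2-ch)\sinh^2\theta+K(Y)-ch\le0 .
\]
Hence $\int(y'^2-Ky^2)\ge\int(y'^2+(z'+z^2)y^2)=z(\rho)y(\rho)^2+\int(y'-zy)^2$.
\end{proof}

\begin{corollary}\label{local}
Under (A) and (B$_b$), $\Phi$ is a local diffeomorphism. With respect to the metric $\Phi^*g$ on $\D$, wherever $\rho>0$,
\begin{equation}\label{hessian}
\nabla\rho=\sigma',\qquad \Hess\rho\,(T,T)\le c\sinh\theta .
\end{equation}
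\end{corollary}

\begin{proof}
The differential $d\Phi$ is invertible where $\rho=0$. Where $\rho>0$, it sends $\partial/\partial\rho$ to $\sigma'$. It sends a vector tangent to a level set of $\rho$ to $J(\rho)$, where $J$ is the Jacobi field of the corresponding variation through Fermi geodesics. This field is nonzero if the vector is nonzero. It is orthogonal to $\sigma'$, and, since $\gamma$ is a geodesic, $J(0)\in\R\partial_t$ and $J'(0)\perp\partial_t$.

Write $J=yT+X$ with $X$ spatial and orthogonal to $Y$. Then $X(0)=0$. Suppose that also $X(\rho)=0$. Integration by parts gives $I(J,X)=0$ and $I(J,J)=g(J',J)(\rho)$. Consequently
\begin{align*}
g(J',J)(\rho)&=I(yT,yT)-I(X,X)\\
&\le\big(c\,y^2\sinh\theta\big)\big|_{s=\rho}-\int(y'-ct'y)^2-\int|D_sX-bt'X|^2 .
\end{align*}
If $J(\rho)=0$, both integrals vanish. Then $y$ and $X$ solve first order linear equations and vanish at $\rho$, so $J\equiv0$. Thus $d\Phi$ is invertible. The relation $J\perp\sigma'$ gives $\nabla\rho=\sigma'$. Choosing $J$ with $J(\rho)=T$, we have $\Hess\rho\,(T,T)=g(J',J)(\rho)$, and \eqref{hessian} follows.
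\end{proof}

\begin{theorem}\label{global}
Let a cosmology with $t_+=\infty$ be non inflationary and satisfy (B$_b$) for some function $b$. Then the Fermi coordinates of every comoving observer are global.
\end{theorem}

\begin{proof}
By Lemma \ref{basic} and Corollary \ref{local}, $\Phi$ is a local diffeomorphism and $0\le h\le1/t$. Along a Fermi geodesic, \eqref{theta} gives
\[
(t\cosh\theta)'=(th-1)\sinh\theta\cosh\theta\le0,\qquad (t^2)''=2\sinh^2\theta-2th\cosh^2\theta\ge-2 .
\]
At the endpoint of a segment of length $\rho$ we therefore have
\begin{equation}\label{apriori}
t\cosh\theta\le\tau\le\sqrt{t^2+\rho^2}.
\end{equation}

Let $\lambda:[0,1]\to\M$ be a smooth path, and consider a lift of $\lambda$ to $\D$ defined on $[0,u_0)$. Along the lift $\rho$ is locally Lipschitz. Where it is positive, \eqref{hessian} and \eqref{apriori} give
\[
|d\rho/du|=|g(\sigma',d\lambda/du)|\le C\cosh\theta\le C'(1+\rho),
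\]
with constants depending only on $\lambda$. By Gronwall's inequality $\rho$ is bounded, and by \eqref{apriori} so is $\tau$. Since $t$ is nonincreasing along each segment, all the segments lie in one slab. By Lemma \ref{compact} the lift stays in a compact set, so it extends to $u_0$. Thus $\Phi$ lifts all paths and is a covering map. As $\M$ is simply connected, $\Phi$ is a diffeomorphism.
\end{proof}

\begin{remark}
The finite radius of the Fermi slices found in \cite{KR} also persists. Suppose that $t_+=\infty$ and $0<\alpha_1\le tH\le\alpha_2$. Then $(\tau/t)^{\alpha_1}\le\cosh\theta\le(\tau/t)^{\alpha_2}$ by \eqref{theta}. Hence every maximal Fermi geodesic runs to $t=0$, and its length lies between $\tau R(\alpha_2)$ and $\tau R(\alpha_1)$. Here $R(\alpha)=\int_0^1(u^{-2\alpha}-1)^{-1/2}du$ is the constant computed in \cite{KR} for $a=t^\alpha$.
\end{remark}

\section{Event horizons and recollapse}

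In the presence of inflation the estimate \eqref{apriori} is lost. We replace it by the observation that the spatial path of a Fermi geodesic is the path of a light ray in an auxiliary spacetime, where it obeys Fermat's principle.

\begin{lemma}\label{fermat}
Suppose that $H$ is bounded on slabs and (B$_0$) holds. Reparametrize a Fermi geodesic segment of length $\rho>0$ by $\ell=\int|x'|\,ds\in[0,\ell_1]$. Then no smooth path $\tilde x:[0,\ell_1]\to\Sigma$ from $x_0$ to $x(\ell_1)$ satisfies $|d\tilde x/d\ell|_{t(\ell)}<1$ for all $\ell$.
\end{lemma}

\begin{proof}
We have $|dt/d\ell|=|\tanh\theta|<1$. Extend $t(\ell)$ smoothly to $\R$, with $|dt/d\ell|\le1$ and with values in a compact subinterval of $(0,t_+)$. Consider the metric
\[
\hat g=-d\ell^2+g_{t(\ell)}\quad\text{on }\R\times\Sigma .
\]
Its tensors $H$ and $G$ are those of $g$ multiplied by $dt/d\ell$, so it satisfies (B$_0$). By \eqref{geodesic} and \eqref{norm}, $\ell'\ell''=-t'\langle Hx',x'\rangle$. It follows that $(\ell(s),x(s))$ solves the equations \eqref{geodesic} for $\hat g$, and so is a null geodesic of $\hat g$.

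For a $g_\tau$-unit vector $\omega\in T_{x_0}\Sigma$, let $\Psi(\ell\omega)$ be the position at time $\ell\ge0$ of the light ray of $\hat g$ emitted from $(0,x_0)$ in the direction $\omega$. The slices are complete and uniformly equivalent, so $\Psi$ is defined on all of $T_{x_0}\Sigma$. In local coordinates centered at $x_0$, $\Psi(\ell\omega)$ is $\ell\omega$ plus $\ell^2$ times a smooth function of $(\ell,\omega)$. Thus $\Psi$ is $C^1$, and $d\Psi_0$ is the identity.

The radial derivative of $\Psi$ is a $g_{t(\ell)}$-unit vector. A derivative with respect to $\omega$, in a nonzero direction, is a spatial field $X$ along the ray with $X(0)=0$ and $X\not\equiv0$ near $\ell=0$. It differs from a Jacobi field by a multiple of the null tangent, and it is orthogonal to the ray by the Gauss lemma. If $X$ vanished at a later point, integration by parts would give $I(X,X)=0$ on the interval up to that point. Lemma \ref{spatial}, applied to $\hat g$, would then give $D_sX=0$ and so $X=0$ on that interval. Hence $\Psi$ is a local diffeomorphism, and away from the origin
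\[
|d\Psi(\xi)|_{t(\ell)}\ge|d\ell(\xi)| .
\]
So $\ell$ stays bounded along any lift of a path of finite length. Therefore $\Psi$ is a covering map, and hence a diffeomorphism onto $\Sigma$.

Let $F=|\Psi^{-1}|_\tau$. Then $F(x(\ell))=\ell$, and $|dF|_{t(F)}\le1$ away from $x_0$. Suppose that $\tilde x$ exists. Since $d\Psi_0$ is the identity, $F(\tilde x(\ell))<\ell$ for small $\ell>0$. At the first $\ell>0$ where equality holds, the derivative of $F\circ\tilde x$ must be at least $1$. But there it is at most $|d\tilde x/d\ell|_{t(\ell)}<1$. Thus equality never holds, contradicting $F(\tilde x(\ell_1))=\ell_1$.
\end{proof}

\begin{corollary}\label{bounds}
Assume the hypotheses of Lemma \ref{fermat}, and let $d$ be the distance function of one fixed slice.
\begin{enumerate}
\item[(a)] A Fermi geodesic segment lying in a slab and ending at $(t,x)$ has length $\rho\le C\,d(x_0,x)$, where $C$ depends only on the slab. In particular, each point of $\gamma$ has exactly one preimage under $\Phi$.
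\item[(b)] If $H\ge0$, then $\Phi(\tau,v)\notin I^-(\gamma(\tau))$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $\rho>0$. For (a), let $\tilde x$ be a $d$-minimizing geodesic, traversed at constant speed on $[0,\ell_1]$. Its speed in each metric of the slab is at most $C\,d(x_0,x)/\ell_1$, so Lemma \ref{fermat} gives $\rho\le\ell_1\le C\,d(x_0,x)$. For (b), suppose that $(t,\hat x(t))$ is a timelike curve from the endpoint to $\gamma(\tau)$. Since $t(\ell)$ is nonincreasing, the path $\tilde x(\ell)=\hat x(t(\ell))$ is defined, and it contradicts Lemma \ref{fermat}.
\end{proof}

\begin{theorem}\label{horizon}
Let a cosmology with $t_+=\infty$ and $H\ge0$ satisfy (A) and (B$_0$). Then, for every comoving observer $\gamma$, the Fermi map is a diffeomorphism from $\D$ onto $I^-(\gamma)$.
\end{theorem}

\begin{proof}
By Corollary \ref{local}, $\Phi$ is a local diffeomorphism.

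\emph{Step 1: $\Phi(\D)\subset I^-(\gamma)$.} On the part of $\D$ where $\rho>0$, consider the future directed null field
\[
N=T-\sigma'=e^\theta(\partial_t-Y).
\]
It satisfies $N\rho=-1$ and $Nt=e^\theta$. Differentiate $\sinh\theta=g(\partial_t,\nabla\rho)$ along $N$, using $\Hess\rho\,(\sigma',\cdot)=0$ and \eqref{hessian}. This gives
\[
\cosh\theta\;N\theta=-he^\theta\cosh\theta+\cosh\theta\,\Hess\rho\,(T,T)\le\cosh\theta\,(c\sinh\theta-he^\theta).
\]
Follow a maximal integral curve of $N$ forward from a point where $t=t_0$, and parametrize it by $t$. Since $c\ge0$ by Lemma \ref{basic}(b),
\begin{equation}\label{flow}
\frac{d\rho}{dt}=-e^{-\theta},\qquad\frac{d\theta}{dt}\le\frac c2-h .
\end{equation}
Let $\phi=\exp\int_{t_0}^tc$ and $E=\exp\int_{t_0}^th\ge1$, where $h$ is evaluated along the curve. The second inequality in (A) reads $\ddot\phi\le h\dot\phi$, so $\dot\phi\le\dot\phi(t_0)E$. By \eqref{flow}, for some $C>0$,
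\[
e^{-\theta}\ge e^{-\theta(t_0)}E\phi^{-1/2}\ge C(1+\dot\phi)\phi^{-1/2}.
\]
The integral of the right side over $(t_0,\infty)$ diverges, whether or not $\phi$ is bounded. As $\rho$ remains positive, $t$ is bounded along the curve. By \eqref{flow} so is $\theta$, and then so is $\tau$, because $\tau-t\le\rho\sinh\theta$ by \eqref{theta}.

By Lemma \ref{compact} the curve stays in a compact subset of $\D$. Since it is maximal and $N\rho=-1$, it accumulates at a point with $\rho=0$. Its image is thus a future directed null curve accumulating at a point of $\gamma$. It enters the open set $I^-(\gamma)$, and so it starts in $I^-(\gamma)$.

\emph{Step 2: $\Phi:\D\to I^-(\gamma)$ is a diffeomorphism.} A compact set $Q\subset I^-(\gamma)$ lies in $I^-(\gamma(\tau_1))$ for some $\tau_1$. By Corollary \ref{bounds}(b), $\tau<\tau_1$ on $\Phi^{-1}(Q)$, so the corresponding segments lie in one slab. By Corollary \ref{bounds}(a) and Lemma \ref{compact}, $\Phi^{-1}(Q)$ is compact. A proper local diffeomorphism into the connected manifold $I^-(\gamma)$ is a covering map. It has one sheet by Corollary \ref{bounds}(a).
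\end{proof}

Corollaries \ref{local} and \ref{bounds}(a) place no restriction on the sign of $H$. This gives the following result, in which the chart is global whether or not there are horizons.

\begin{theorem}\label{recollapse}
Let a cosmology satisfy (A) and (B$_0$). Suppose that there are $t_1,t_2\in(0,t_+)$ such that $H\ge0$ for $t\le t_1$ and $H\le0$ for $t\ge t_2$. Then the Fermi coordinates of every comoving observer are global.
\end{theorem}

\begin{proof}
Let $Q\subset\M$ be compact. After decreasing $t_1$ and increasing $t_2$, we may assume that $Q\subset[t_1,t_2]\times\Sigma$. Consider a Fermi geodesic segment ending in $Q$, and suppose that the minimum of $t$ on it is less than $t_1$. At the minimum $t'=0$, even if it occurs at $s=0$. By \eqref{geodesic}, $t''\le0$ while $t<t_1$, so $t$ could never return to $t_1$. This is a contradiction. In the same way, $t$ never exceeds $t_2$. By Corollary \ref{bounds}(a) and Lemma \ref{compact}, $\Phi^{-1}(Q)$ is compact. So $\Phi$ is a proper local diffeomorphism into $\M$, and it has one sheet.
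\end{proof}

\section{Particular cosmologies}

\subsection*{\normalfont\emph{Robertson-Walker universes and their perturbations}}

For a Robertson-Walker metric, $G=0$ and $\sec=k/a^2$. Theorems \ref{global} and \ref{horizon} therefore contain the chart theorems of \cite{KR} and \cite{K} for $k=0,-1$ and smooth $a$. For $k=-1$ and $a=t^\alpha$, $\alpha>0$, the inequalities (B$_0$) and (A), with $c=\alpha/t$, are strict. So Theorem \ref{horizon} still applies after any $C^2$-small change of $g_t$ in a given compact region of spacetime. Theorem \ref{recollapse} applies, for example, to the flat dust universe with negative cosmological constant, $a=\sin^{2/3}t$ for $0<t<\pi$.

For perturbations of flat models we use the function $b$.

\begin{corollary}\label{pinch}
Let a cosmology with $t_+=\infty$ be non inflationary, with $0<\alpha_1\le tH\le\alpha_2$ and $\delta=1+\alpha_1-2\alpha_2>0$. If
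\[
t^2\big(\sec+|G|\big)\le\min\{\alpha_1\delta/2,\ \delta^2/4\},
\]
then the Fermi coordinates of every comoving observer are global.
\end{corollary}

\begin{proof}
Take $b=\delta/(2t)$. The right side of (B$_b$), multiplied by $t^2$, is
\[
\tfrac\delta2\min\big\{t\,h(Y),\ 1+t\,h(Y)-2t\,h(X)-\tfrac\delta2\big\}\ge\tfrac\delta2\min\{\alpha_1,\tfrac\delta2\}.
\]
Now apply Theorem \ref{global}.
\end{proof}

The bound equals $1/16$ for the radiation-dominated universe and $1/36$ for the matter-dominated one. For any $0<\alpha<1$, the corollary applies to
\[
g_t=t^{2\alpha}\big(\delta_{ij}+\epsilon_{ij}(t,x)\big)dx^idx^j\quad\text{on }\R^n
\]
whenever the quantities $t^{\,l+(1-\alpha)m}|\partial_t^l\partial_x^m\epsilon_{ij}|$, $l+m\le2$, are bounded by a sufficiently small constant $\epsilon_0$. Indeed, $tH-\alpha$, $t^2\dot H+\alpha$, $t^2\sec$ and $t^2G$ are then all $O(\epsilon_0)$. The perturbation need not decay at spatial infinity.

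\subsection*{\normalfont\emph{Bianchi I universes}}

Let $g_t=\sum a_i(t)^2dx_i^2$ on $\R^n$, for $t>0$, and put $H_i=\dot a_i/a_i$. Here (B$_0$) holds with equality. By Theorem \ref{global}, Fermi coordinates are global whenever all $\ddot a_i\le0$. With inflation, (A) may fail if the rates $H_i$ are far apart. Nevertheless it suffices to impose Klein's condition on each axis.

\begin{theorem}\label{bianchi}
Suppose that each $a_i$ is unbounded, with $H_i>0$ and $\dot H_i\le0$. Then the Fermi map of a comoving observer $\gamma$ is a diffeomorphism from $\D$ onto $I^-(\gamma)$.
\end{theorem}

\begin{proof}
Step 2 in the proof of Theorem \ref{horizon} applies once we know that $\Phi$ is a local diffeomorphism with values in $I^-(\gamma)$. We verify these two facts, taking $x_0=0$.

The momenta $p_i=a_i^2x_i'$ are constant along geodesics. For covectors write $|p|_t^2=\sum p_i^2/a_i(t)^2$. On a Fermi geodesic $t'=-r$, where $r=(|p|_t^2-1)^{1/2}$, and $\tau=\tau(p)$ is determined by $|p|_\tau=1$. Thus the pairs $(t,p)$ with $|p|_t>1$ are coordinates on $\{\rho>0\}$. In these coordinates $\Phi=(t,x(t,p))$, where
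\[
x_i(t,p)=\int_t^{\tau(p)}\frac{p_i\,d\tilde t}{a_i(\tilde t)^2\,r(\tilde t)}=\frac{\partial W}{\partial p_i},\qquad W(p)=\int_t^\infty\big(|p|_{\tilde t}^2-1\big)_+^{1/2}d\tilde t .
\]
Fix $p$ and a covector $\xi\ne0$. We claim that $Q(t)=\sum\xi_i\xi_j\,\partial x_i/\partial p_j$ is positive for $t<\tau$. Put
\[
\beta=\sum p_i\xi_i/a_i^2,\qquad\mu=\sum H_ip_i^2/a_i^2,
\]
and let $\beta_0,\mu_0$ be their values at $t=\tau$. Then $\dot r=-\mu/r$, and the derivative of $r$ in the direction $\xi$ is $\beta/r$. Using $r$ as the variable of integration gives $\xi\cdot x=\int_0^r(\beta/\mu)\,dr$, with an integrand that is smooth in $(r^2,p)$. Hence $Q=\beta_0^2/(\mu_0r)+O(r)$ as $t\uparrow\tau$. Moreover, differentiating $\dot x_i=-p_i/(a_i^2r)$ in the direction $\xi$ yields
\begin{equation}\label{Qdot}
-\frac{d}{dt}\Big(Q-\frac{\beta_0^2}{\mu_0r}\Big)=\frac{1}{r^3}\Big(r^2|\xi|_t^2-\beta^2+\frac{\mu}{\mu_0}\beta_0^2\Big).
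\end{equation}

Rescale the coordinates so that $a_i(\tau)=1$. Put $w_i=a_i(t)^{-2}>1$ and $\Delta=\sum p_i^2(1-1/w_i)>0$. Then $r^2=\sum p_i^2(w_i-1)$ and $r^2-\Delta=\sum p_i^2(w_i-1)^2/w_i>0$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}\label{CS}
(\beta-\beta_0)^2\le(r^2-\Delta)|\xi|_t^2,\qquad
\frac{\beta^2}{r^2}\le\frac{(\beta-\beta_0)^2}{r^2-\Delta}+\frac{\beta_0^2}{\Delta}\le|\xi|_t^2+\frac{\beta_0^2}{\Delta}.
\end{equation}
Let $\eta_i$ be the mean of $H_i$ over $[t,\tau]$, so that $H_i(\tau)\le\eta_i\le H_i(t)$ and $w_i=e^{2(\tau-t)\eta_i}$. Then $w_i$ is an increasing function of $\eta_i$, while $(1-1/w_i)/\eta_i$ is a decreasing one. Chebyshev's sum inequality, with weights $p_i^2\eta_i$, gives
\[
\mu_0r^2\le\Big(\sum p_i^2\eta_i\Big)r^2\le\Big(\sum p_i^2\eta_iw_i\Big)\Delta\le\mu\Delta .
\]
Together with \eqref{CS}, this shows that the right side of \eqref{Qdot} is nonnegative. If $\beta_0=0$, it is positive by the first inequality in \eqref{CS}. In either case $Q>0$, so $\Phi$ is a local diffeomorphism.

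Now fix $t$. The function $W$ is $C^1$ on $\R^n$, vanishes where $|p|_t\le1$, and has positive Hessian elsewhere. So it is convex. The set $\Omega=\{x:(t,x)\in I^-(\gamma)\}$ is open and convex, with support function $S(\xi)=\int_t^\infty|\xi|_{\tilde t}\,d\tilde t\ge W(\xi)$. For $\lambda>0$, convexity gives
\[
\xi\cdot x(t,p)\le\frac{W(p+\lambda\xi)}{\lambda}\le\frac{W(2p)+W(2\lambda\xi)}{2\lambda}\le\frac{W(2p)}{2\lambda}+S(\xi).
\]
Letting $\lambda\to\infty$ shows that $x(t,p)\in\overline\Omega$. Since $p\mapsto x(t,p)$ is an open map, $x(t,p)\in\Omega$.
\end{proof}

In particular, for $a_i=t^{q_i}$ with all $q_i>0$, the chart is $I^-(\gamma)$, and it is global exactly when all $q_i\le1$.

\subsection*{\normalfont\emph{Universes in which the chart breaks down}}

The last example shows that the non inflationary hypothesis of Theorem \ref{global} cannot be dropped. We now show that the constant in (B$_0$) is optimal, and that Theorem \ref{bianchi} depends on homogeneity.

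\begin{theorem}\label{sharp}
Let $n\ge2$. Each of the following classes contains a cosmology on $(0,\infty)\times\R^n$ in which the Fermi map of some comoving observer has a critical point:
\begin{enumerate}
\item[(a)] non inflationary cosmologies with $\sec+\kappa|G|\le0$, for any given $\kappa\in[0,1)$;
\item[(b)] non inflationary cosmologies with flat slices;
\item[(c)] cosmologies with (B$_0$), $H\ge0$ and $\dot H\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write hyperbolic space of curvature $-L^2$ as $m=\cosh^2(Lr)\,dy^2+m_\perp$, where $r$ is the distance to the $y$-axis. The field $Z=\partial_y$ is Killing. Choose $\nu>1$ with $\kappa\nu<1$. Choose a smooth even function $f$ such that $f'$ has compact support, $|f''|\le1$ and $f''(0)=-1$. Put $F=\nu L^2\epsilon^2f(r/\epsilon)$, and let $\varphi_u$ be the flow of $FZ$. Let $0\le\zeta(t)\le1$ be smooth, supported in $[1,4]$ and equal to $1$ on $[2,3]$. Define
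\[
g_t=t\,\varphi_{\psi(t)}^*m,\qquad\dot\psi=\zeta/\sqrt t .
\]
The slices are complete, with $\sec=-L^2/t$.

Fix $L$ and let $\epsilon\to0$. Then $|dF|=O(\epsilon)$ and $|Z|\to1$ on the support of $dF$. The eigenvalues of $\Hess F$ are among $F''$, $F'L\tanh Lr$ and $F'L\coth Lr$, so they are at most $\nu L^2+o(1)$ in absolute value. We have $H=1/(2t)+\dot\psi\,\varphi_\psi^*P$, where $P=\frac12m^{-1}\mathcal L_{FZ}m$ is the symmetrized product of $dF$ and $Z$. Thus $P=O(\epsilon)$. Since $\mathcal L_ZP=0$, also $\mathcal L_{FZ}P=O(\epsilon^2)$. Hence $\dot H+H^2$ equals $-1/(4t^2)$ up to an error $O(\epsilon)$ supported in $1\le t\le4$, and it is negative for small $\epsilon$.

Next, $\dot\Gamma$ is $\dot\psi$ times the pullback of the Lie derivative of the connection $\nabla^m$ along $FZ$. Let $\hat X,\hat Y$ be the $m$-orthonormal vectors $\sqrt t\,d\varphi_\psi X$ and $\sqrt t\,d\varphi_\psi Y$. Since $Z$ is Killing,
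\[
G(X,Y)=\frac\zeta t\Big(\Hess F(\hat X,\hat X)\,m(Z,\hat Y)+2\,dF(\hat X)\,m(\nabla^m_{\hat X}Z,\hat Y)\Big).
\]
So $|G|\le(\nu L^2+o(1))/t$, and $\sec+\kappa|G|\le0$ for small $\epsilon$.

Place the observer on the axis. The surface $r=0$ is totally geodesic, with metric $-dt^2+t\,dy^2$. The Fermi geodesic in it that points along $Z$ has $\cosh\theta=\sqrt{\tau/t}$, independently of $L$ and $\epsilon$. Fix $\tau>4$ so large that $\nu\tanh\theta>1$ for $2\le t\le3$. Let $E$ be an $m$-parallel unit normal field along the axis. Since $dF=0$ on the axis, $D_sE=0$, and \eqref{Ispatial} becomes
\begin{equation}\label{negative}
I(\xi E,\xi E)=\int\Big(t\,\xi'^2+L^2\xi^2\cosh\theta\,(\cosh\theta-\nu\zeta\sinh\theta)\Big)ds .
\end{equation}
Fix a nonzero function $\xi$ supported where $2<t<3$. Choose $L$ so large that \eqref{negative} is negative, and then choose $\epsilon$ small as above. The reflection that reverses $E$ is an isometry fixing the geodesic. So the Jacobi equation restricts to multiples of $E$, where it is the Euler-Lagrange equation of \eqref{negative}. By Sturm's theorem, the solution with $\xi(0)=0$ and $\xi'(0)=1$ has another zero. This is a critical point of $\Phi$.

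(b) Repeat the construction with $m$ Euclidean and the same $F$. The only change in \eqref{negative} is that the positive term $L^2\xi^2\cosh^2\theta$ is absent.

(c) Now let $r$ be the distance from $x_0$ in hyperbolic space $m$ of curvature $-L^2$. Let $0\le\eta(r)\le1$ be smooth, equal to $1$ near $0$ and to $0$ for $r\ge1$. Let $\psi$ be smooth, bounded, concave and nondecreasing on $(0,\infty)$, with $\psi(t)=t-\tau$ for $t\le\tau$. Put $g_t=e^{2\psi(t)\eta(r)}m$. Then $H=\dot\psi\eta\ge0$ and $\dot H=\ddot\psi\eta\le0$. As $L\to\infty$ with $\tau$ fixed, $G=O(1)$, while the conformal change formula gives $e^{2\psi\eta}\sec=-L^2+O(L)$. So (B$_0$) holds for large $L$.

A radial surface is totally geodesic, and for $t\le\tau$ its metric is $-dt^2+e^{2(t-\tau)\eta(r)}dr^2$. Regard this metric as defined for all $t-\tau\in(-\infty,0]$, so that it is independent of $L$ and $\tau$. Along the Fermi geodesic from $\gamma(\tau)$ we have $d\theta/dr=\eta e^{(t-\tau)\eta}\le\eta$. Thus $\theta\le1$, and the geodesic exists for all $s\ge0$. The field $yT$ is a Jacobi field if $y''+\eta^2y=0$. The solution with $y(0)=1$ and $y'(0)=0$ is concave while positive, and $y'<0$ for small $s>0$. It therefore vanishes at some $s_0$. If $\tau>s_0\sinh1$, this happens at a point with $t>0$, which gives a critical point of $\Phi$.
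\end{proof}

\section{Conclusions}

Theorems \ref{global} and \ref{horizon} show that the large Fermi charts found in \cite{KR,K} do not depend on homogeneity or isotropy. They come from two separate effects. Condition (A) keeps geodesics that leave the observer at different times from focusing, and condition (B$_b$) does the same for geodesics that leave in different directions. In flat and open Robertson-Walker spacetimes the second condition is automatic. Theorem \ref{sharp} shows that in general it is needed, even when space is flat at every instant and the expansion decelerates everywhere.

Our conditions are sufficient, and the constant in (B$_0$) is optimal, but they do not characterize the cosmologies with global charts. The results concern comoving observers in a synchronous foliation. We also make no claim that the Fermi slices remain spacelike far from the observer, as they do in the Robertson-Walker case. Determining when they do is the natural next step toward a theory of Fermi relative velocities in inhomogeneous universes.

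\end{document}
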